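\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\A}{\mathcal A}
\newcommand{\TT}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\W}{\mathcal W}
\newcommand{\DD}{\mathcal D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spec}{sp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf \LARGE The Isomorphism Theorem for partial\\[4pt] dynamical systems in Banach algebras}\\
\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
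\noindent By Kwa\'sniewski's Isomorphism Theorem, all faithful covariant Hilbert space representations of a topologically free partial dynamical system $(X,\al)$ generate the same $C^*$-algebra $C^*(X,\al)$. We extend this theorem to representations $(\pi,U,V)$ in arbitrary Banach algebras, where $V$ takes the place of $U^*$. The only condition is that $U$ and $V$ have spectral radii at most one, and it is necessary. Every absolutely convergent series in the generators then has the same spectrum as in $C^*(X,\al)$, and the corresponding Wiener algebras are inverse closed and canonically isomorphic. The norm closed algebras are not isomorphic in general, but they have the same $K$-theory.

The main step holds for every endomorphism of a unital $C^*$-algebra and needs no freeness: each covariant representation satisfying the spectral radius condition is isospectral to one on a Hilbert space.
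\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A functional operator is built from multiplications and shifts, and one formula usually defines such an operator on many spaces. On Hilbert spaces the Isomorphism Theorem separates the question of invertibility from the choice of the space, see \cite{AL}. For a partial mapping $\al$ of a compact space $X$, not necessarily injective, this theorem is the main result of Kwa\'sniewski's paper \cite[Theorem 6.11]{K05}. It says that if $\al$ is topologically free, then every faithful covariant representation $(\pi,U)$ generates a copy of the covariance algebra $C^*(X,\al)$.

The norm of a $C^*$-algebra is determined by spectra. So the theorem amounts to saying that the spectrum of every polynomial in $\pi(a)$, $U$ and $U^*$ is independent of the representation. In this form it makes sense on any Banach space, and our purpose is to prove it there. The result has three features:
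\begin{itemize}
\item[1)] nothing is assumed about the space, and the operators need not be isometric, contractive or even power bounded;
\item[2)] the dynamics may be given by any endomorphism of any unital $C^*$-algebra;
\item[3)] the conditions on the dynamics and on the growth of the operators are both necessary.
\end{itemize}

The following example shows what is to be expected, and why the Hilbert space method does not reach it.

\medskip
\textbf{Example.} On the disc algebra consider the operators
$$
(Vf)(z)=zf(z),\qquad (Uf)(z)=\frac{f(z)-f(0)}{z}.
$$
Then $UV=1$, and $1$ and $VU$ span a copy of $C(\{x_0,x_1\})$. The mapping $U(\cdot)V$ is the endomorphism of this algebra given by $\al(x_0)=\al(x_1)=x_0$. This system is topologically free, and its covariance algebra is the Toeplitz algebra. The proof in \cite{K05} begins by extending a representation to the coefficient $C^*$-algebra, which here consists of all convergent sequences. On the disc algebra there is no bounded extension, because the norms of the idempotents $V^nU^n$ grow like $\log n$. Nevertheless the operator $\sum_{k\geq 0} c_kV^k+\sum_{k>0}c_{-k}U^k$, with finitely many nonzero scalars $c_k$, has the same spectrum as the corresponding Toeplitz operator on $H^2$. This is a theorem of Gohberg and Fel'dman \cite[Chapter I]{GF}, whose hypotheses are $UV=1\neq VU$ and $r(U),r(V)\leq 1$.
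\medskip

We show that the same happens for every system to which the Hilbert space theorem applies. Let $(\pi,U,V)$ be a faithful covariant representation of $(X,\al)$ in a Banach algebra $B$. The relations are those of \cite{K05} with $V$ in place of $U^*$, see Definition \ref{def:rep} and the comments after it. Our main result, Theorem \ref{thm:iso}, then gives the following.

\begin{quote}\it
If $\al$ is topologically free and $r(U),r(V)\leq 1$, then the spectrum of a finite sum $\sum V^i\pi(a_{ij})U^j$ in $B$ equals the spectrum of $\sum u^{*i}a_{ij}u^j$ in $C^*(X,\al)$. The same holds for series with $\sum w(i)w(j)\|a_{ij}\|<\infty$, where $w$ is any subexponential weight dominating $\|U^n\|$ and $\|V^n\|$. The sums of these series form an inverse closed subalgebra of $B$. Up to an isomorphism matching the generators, this algebra depends only on $(X,\al)$ and $w$.
\end{quote}

On Hilbert spaces the theorem of \cite{K05} has been sharpened several times. Crossed products by arbitrary endomorphisms, relative to an ideal, were introduced in \cite{KL} and analysed in \cite{K15}. For commutative algebras topological freeness is known to be necessary and sufficient, and a general form of this fact is due to Carlsen, Kwa\'sniewski and Ortega \cite{CKO}. For reversible noncommutative systems see \cite{KM}, \cite{GU}. We use the Hilbert space theory as an input. Theorem \ref{thm:iso} carries any uniqueness theorem for an endomorphism of a unital $C^*$-algebra over to all Banach algebras.

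Outside Hilbert spaces, the closest work concerns reversible dynamics implemented by isometries. Lebedev \cite{Leb} studied the resulting Banach algebras, their expectations and dual actions, and described them on concrete function spaces. Bardadyn and Kwa\'sniewski \cite{BK} proved that topological freeness is equivalent to intersection properties for ideals of Banach algebra crossed products; see \cite{BKM} for groupoids. These intersection theorems control the kernel of a representation, but not the spectra of the represented operators. Spectral results are known for one-term operators $\pi(a)U$ on Banach $C(K)$-modules \cite{AAK}, \cite{KO}, and for difference operators on the scale of Lebesgue spaces \cite{Kur}. There are also Wiener lemmas on Banach spaces which carry a group representation implementing the grading \cite{BaK}. As far as we know, independence of the spectrum from an arbitrary Banach space representation is new even for a homeomorphism and an invertible isometry $U$.

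Section 1 introduces the representations and the Wiener algebras. In Section 2 we attach a Hilbert space representation to every homomorphism of a $^*$-algebra which sends self-adjoint elements to elements with real spectrum. This determines the spectra in the closed algebra generated by the representation. Section 3 contains the central argument, which shows that the spectra do not shrink in any larger algebra. It leads to Theorem \ref{thm:model}, where neither freeness nor faithfulness is assumed. In Section 4 we deduce a description of ideals and the Isomorphism Theorem. We also show that neither the isomorphism nor the equality of spectra extends to the norm closed algebras.

\section{Preliminaries. Covariant representations in Banach algebras}

Here we fix the notation, quote the Hilbert space theorem, and prove a Wiener lemma for the series that appear later.

Throughout, $\A$ is a unital $C^*$-algebra and $\delta$ is a $^*$-endomorphism of $\A$, not necessarily unital. Banach algebras are complex and have a unit of norm one, and $\N=\{0,1,2,\dots\}$. We write $\spec_B(x)$ for the spectrum of $x$ in $B$ and $r(x)$ for the spectral radius. For $C^*$-algebras we omit the subscript. A unital subalgebra of $B$ is \emph{inverse closed} if it contains the inverse of each of its elements that is invertible in $B$.

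When $\A=C(X)$, there are a clopen set $\Delta\subset X$ and a continuous map $\al:\Delta\to X$ such that $\delta(a)=a\circ\al$ on $\Delta$ and $\delta(a)=0$ elsewhere. The pair $(X,\al)$ is the \emph{partial dynamical system} of $\delta$.

\subsection{Definitions and the Hilbert space theorem}

\begin{defn}\label{def:rep}
A \emph{covariant representation} of $(\A,\delta)$ in a Banach algebra $B$ is a triple $\Pi=(\pi,U,V)$, where $\pi:\A\to B$ is a bounded unital homomorphism and $U,V\in B$ satisfy
\begin{equation}\label{eq:rel}
U\pi(a)=\pi(\delta(a))U,\qquad \pi(a)V=V\pi(\delta(a)),\qquad UV=\pi(\delta(1))
\end{equation}
for $a\in\A$. We denote by $B_\Pi$ the closed subalgebra generated by $\pi(\A)$, $U$ and $V$, and put
$$
J_\Pi=\{a\in\A:\pi(a)(1-VU)=0\}.
$$
We call $\Pi$
\begin{itemize}
\item a \emph{$J$-representation} if $\pi$ is injective and $J_\Pi=J$;
\item \emph{tempered} if $r(U)\leq 1$ and $r(V)\leq 1$;
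\item a \emph{Hilbert representation} if $B=L(H)$ for a Hilbert space $H$, $\pi$ preserves the involution, and $V=U^*$.
\end{itemize}
\end{defn}

Relations \eqref{eq:rel} are equivalent to
$$
U\pi(a)V=\pi(\delta(a)),\quad UVU=U,\quad VUV=V,\quad VU\in\pi(\A)'.
$$
In particular $J_\Pi$ is a closed ideal. Since $\pi(a)VU=V\pi(\delta(a))U$, a $J$-representation can exist only if $J\cap\ker\delta=0$. From now on $J$ denotes a closed ideal with this property.

The setting of \cite{K05} is the following: $\A=C(X)$, the set $\al(\Delta)$ is open, and $J=C_0(\al(\Delta))$. In that case a representation with injective $\pi$ is a $J$-representation exactly when $VU=\pi(\chi_{\al(\Delta)})$. So the Hilbert $J$-representations are the unital covariant faithful representations of \cite{K05}.

Let $\TT$ be the universal $C^*$-algebra generated by a unital copy of $\A$ and an element $u$ with $ua=\delta(a)u$ and $uu^*=\delta(1)$. We identify Hilbert representations with unital $^*$-representations of $\TT$. The projection $p=1-u^*u$ commutes with $\A$, and $up=0$. The \emph{gauge action} of the unit circle on $\TT$ is given by $\gamma_z(a)=a$ and $\gamma_z(u)=zu$.

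The \emph{covariance algebra} $C^*(\A,\delta,J)$ is the quotient of $\TT$ by the closed ideal generated by $Jp$. We write $q$ for the quotient map; its kernel is gauge invariant. The generators of $C^*(\A,\delta,J)$ form a $J$-representation, see \cite{KL}, \cite{K15}. In the setting of \cite{K05} this algebra is $C^*(X,\al)$.

\begin{defn}
The triple $(\A,\delta,J)$ has the \emph{uniqueness property} if every Hilbert $J$-representation has kernel $\ker q$ in $\TT$.

Let $\A=C(X)$ and $J=C_0(X\setminus Y)$ with $Y$ closed. We call $\al$ \emph{topologically free outside $Y$} if for every $n\geq 1$ the following set has empty interior: the set of $x$ such that $\al^n(x)=x$ and each point of the orbit of $x$ lies outside $Y$ and has exactly one preimage.
\end{defn}

For $Y=X\setminus\al(\Delta)$ this is the topological freeness of \cite{K05}.

\begin{thm}[{\cite[Theorem 1.1]{CKO}, see also \cite{K15}}]\label{thm:known}
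Let $\A=C(X)$ and $J=C_0(X\setminus Y)$. Then $(\A,\delta,J)$ has the uniqueness property if and only if $\al$ is topologically free outside $Y$.
\end{thm}

The theorem in \cite{CKO} is stated for $C^*$-correspondences. It is applied here to $\delta(1)\A$ with left action $\delta$, represented by $x\mapsto U^*\pi(x)$. The dual graph has one edge from $x$ to $\al(x)$ for each $x\in\Delta$.

\subsection{Polynomials and their coefficients}

Put $\A_{ij}=\delta^i(1)\A\delta^j(1)$. A \emph{monomial} with exponents $(i,j)$ is an element $u^{*i}au^j$ with $a\in\A_{ij}$, and its \emph{degree} is $j-i$. The restriction on $a$ is only a normalization, since $u^n=\delta^n(1)u^n$. For $a\in\A_{ij}$ and $a'\in\A_{kl}$ the defining relations give
\begin{equation}\label{eq:mult}
(u^{*i}au^j)(u^{*k}a'u^l)=
\begin{cases}
u^{*i}\,a\delta^{j-k}(a')\,u^{j-k+l}, & j\geq k,\\
u^{*(i+k-j)}\,\delta^{k-j}(a)a'\,u^{l}, & j\leq k.
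\end{cases}
\end{equation}
Let $\PP_n$ be the span of the monomials with $i,j\leq n$. Then $\PP_n^*=\PP_n$ and $\PP_m\PP_n\subset\PP_{m+n}$. The union $\PP=\bigcup_n\PP_n$ is a dense $^*$-subalgebra of $\TT$, whose elements we call \emph{polynomials}.

To recover the coefficients of a polynomial we use the Fock representation. Realize $\A$ unitally and faithfully on a Hilbert space $H$, and let $\TT$ act on $\bigoplus_{n\in\N}\delta^n(1)H$ by
$$
(a\xi)_n=\delta^n(a)\xi_n,\qquad (u\xi)_n=\xi_{n+1}.
$$
Let $[b]=([b]_{mn})_{m,n\in\N}$ be the matrix of $b\in\TT$ in this representation. Entries with a negative index are understood to be zero. The matrix of a monomial $u^{*i}au^j$ has the entry $\delta^k(a)$ at $(i+k,j+k)$, for $k\in\N$, and zeros elsewhere. Hence $[b]_{mn}\in\A_{mn}$ for all $b\in\TT$. For $b=\sum u^{*i}a_{ij}u^j$ with $a_{ij}\in\A_{ij}$ we get
\begin{equation}\label{eq:coef}
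a_{ij}=[b]_{ij}-\delta([b]_{i-1,j-1}),\qquad \|a_{ij}\|\leq 2\|b\|.
\end{equation}
Thus the coefficients are unique, and the monomials with exponents in a given finite set span a closed subspace of $\TT$. We shall also need the identity
\begin{equation}\label{eq:corner}
p\,u^m b\,u^{*n}p=[b]_{mn}\,p,\qquad b\in\TT .
\end{equation}
For monomials it follows from \eqref{eq:mult} and $up=0=pu^*$, and it extends by linearity and continuity.

Formula \eqref{eq:mult} uses only the relations \eqref{eq:rel}. Therefore every covariant representation defines a unital homomorphism
$$
\Pi:\PP\to B,\qquad \Pi(u^{*i}au^j)=V^i\pi(a)U^j .
$$

\subsection{Wiener algebras}

A \emph{weight} is a nondecreasing function $w:\N\to[1,\infty)$ such that $w(0)=1$, $w(m+n)\leq w(m)w(n)$ and $w(n)^{1/n}\to 1$. The last requirement is the Gelfand--Raikov--Shilov condition. We say that $w$ \emph{dominates} $\Pi$ if $\|U^n\|,\|V^n\|\leq Cw(n)$ for some constant $C$. A representation is tempered if and only if some weight dominates it: one may take
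$$
w(n)=\max_{k\leq n}\max\{\|U^k\|,\|V^k\|\}.
$$
For such a representation \eqref{eq:coef} gives
\begin{equation}\label{eq:omega}
\omega(n):=\|\Pi|_{\PP_n}\|\leq 2C^2\|\pi\|(n+1)^2w(n)^2,\qquad\text{so}\qquad \omega(n)^{1/n}\to 1.
\end{equation}

\begin{defn}
The \emph{Wiener algebra} $\W_w\subset\TT$ consists of the elements $b=\sum_{i,j\in\N}u^{*i}a_{ij}u^j$, with $a_{ij}\in\A_{ij}$, for which
$$
\|b\|_w=\sum_{i,j}w(i)w(j)\|a_{ij}\|<\infty .
$$
We put $W_w(\A,\delta,J)=q(\W_w)$ and give it the quotient norm.
\end{defn}

By \eqref{eq:mult} and \eqref{eq:coef}, $\W_w$ is a Banach $^*$-algebra containing $\PP$ as a dense subalgebra. If $w$ dominates $\Pi$, then $\Pi$ extends to a bounded homomorphism $\W_w\to B_\Pi$.

The next proof combines the theorem of Bochner and Phillips \cite{BP} with a device of Brandenburg \cite{Br}.

\begin{prop}\label{prop:wiener}
The spectral radius of $b$ in $\W_w$ is at most its norm $\|b\|$ in $\TT$.
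\end{prop}

\begin{proof}
Write $r_w$ for the spectral radius in $\W_w$, and use the index $1$ for the weight $w\equiv 1$.

We first remove the weight. Consider $\varphi=\sum\|a_{ij}\|\zeta^iz^j$ in the commutative convolution algebra $\ell^1(\N^2,w\otimes w)$. By \eqref{eq:mult}, the exponents of a product of monomials are at most the sums of the corresponding exponents of the factors. The norm of its coefficient is at most the product of the norms of their coefficients. Hence $\|b^n\|_w\leq\|\varphi^n\|$. The characters of $\ell^1(\N^2,w\otimes w)$ are evaluations at points of the closed bidisc, so $r_w(b)\leq\varphi(1,1)=\|b\|_1$. Applying this to the powers of $b$ we obtain $r_w(b)\leq r_1(b)$.

Next let $b_k$ be the part of $b$ of degree $k$, and put $\|b\|_\gamma=\sum_k\|b_k\|\leq\|b\|_1$. Since $[b]_{mn}=[b_{n-m}]_{mn}$, the norms of the entries in any row or column of $[b]$ add up to at most $\|b\|_\gamma$. The same is true of the matrix $\theta(b)=(\delta([b]_{m-1,n-1}))_{m,n}$. For polynomials $b,c$ these are band matrices, and $\theta(bc)=\theta(b)\theta(c)$. By \eqref{eq:coef} the matrix of coefficients of $b$ is $a(b)=[b]-\theta(b)$. Therefore
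$$
a(bc)=a(b)[c]+\theta(b)a(c).
$$
Adding the norms of all entries gives
$$
\|bc\|_1\leq\|b\|_1\|c\|_\gamma+\|b\|_\gamma\|c\|_1 .
$$
By continuity this holds on $\W_1$. In particular $\|b^{2n}\|_1\leq 2\|b^n\|_1\|b^n\|_\gamma$, and so $r_1(b)\leq\lim_n\|b^n\|_\gamma^{1/n}$.

The last limit is the spectral radius of $z\mapsto\gamma_z(b)=\sum z^kb_k$ in the algebra of absolutely convergent Fourier series with coefficients in $\TT$. By \cite{BP}, such a series is invertible in that algebra whenever all its values are invertible. As $\spec(\gamma_z(b))=\spec(b)$, the limit equals $r(b)\leq\|b\|$.
\end{proof}

\begin{corl}\label{cor:real}
If $w$ dominates $\Pi$, then $r(\Pi(b))\leq\|b\|$ for $b\in\W_w$, and $\spec_B(\Pi(h))\subset\R$ for $h=h^*\in\W_w$.
\end{corl}

\begin{proof}
A homomorphism does not increase spectral radii, which gives the first claim. If $\lambda\in\spec_B(\Pi(h))$, then $|\lambda+it|^2\leq\|h+it\|^2=\|h\|^2+t^2$ for all $t\in\R$. This forces $\lambda$ to be real.
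\end{proof}

\section{Homomorphisms with real spectra}

In this section we build a $^*$-representation from spectral data alone. For Hermitian Banach $^*$-algebras this is the theory of Shirali--Ford \cite{SF} and Pt\'ak \cite{Pt}. Versions for dense subalgebras were obtained by Samei and Wiersma \cite{SW} under an interpolation hypothesis. Our algebra $B_\Pi$ need not carry an involution, and we work instead with subharmonicity, in the manner of \cite{Au}. The convexity obtained in the first step of Theorem \ref{thm:real} is an analogue of G{\aa}rding's theorem on hyperbolic polynomials \cite{Ga}.

For an element $x$ of a Banach algebra $B$ put
$$
s(x)=\max\{\operatorname{Re}\lambda:\lambda\in\spec_B(x)\}=\log r(e^x).
$$
The function $s$ is positively homogeneous and upper semicontinuous, and $|s(x)|\leq\|x\|$.

\begin{lem}\label{lem:PL}
If $s(itx+y)\leq M$ for all $t\in\R$, then $s(x+y)\leq s(x)+M$.
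\end{lem}

\begin{proof}
By Vesentini's theorem, $\log r(f(z))$ is subharmonic for every holomorphic $B$-valued function $f$, see \cite[Theorem 3.4.7]{Au}. Fix $m>s(x)$. Then
$$
\phi(z)=s(zx+y)-m\operatorname{Re}z-M
$$
is subharmonic on $\C$, grows at most linearly, and is nonpositive on the imaginary axis. It is bounded above on the positive real axis, because $s(tx+y)=t\,s(x+y/t)\leq mt$ for large $t$.

By the Phragm\'en--Lindel\"of principle \cite[Section 2.3]{Ra}, applied to the first and the fourth quadrant, $\phi$ is bounded above on the right half-plane. The same principle for the half-plane now gives $\phi(1)\leq 0$. It remains to let $m$ tend to $s(x)$.
\end{proof}

\begin{thm}\label{thm:real}
Let $\mathcal S$ be a unital $^*$-algebra and let $\Pi:\mathcal S\to B$ be a unital homomorphism into a Banach algebra such that $\spec_B(\Pi(h))\subset\R$ whenever $h=h^*$. Then there is a unital $^*$-representation $\rho$ of $\mathcal S$ on a Hilbert space with
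\begin{equation}\label{eq:norm}
\|\rho(b)\|^2=r(\Pi(b^*b))\leq\|\Pi(b^*)\|\,\|\Pi(b)\|,\qquad b\in\mathcal S.
\end{equation}
Moreover, $\rho(b)$ is left (right) invertible if and only if $\Pi(b)$ is left (right) invertible in $\overline{\Pi(\mathcal S)}$.
\end{thm}

\begin{proof}
A real spectrum does not change on passing to a closed unital subalgebra, so we may assume $B=\overline{\Pi(\mathcal S)}$. Below, $h$ and $k$ are self-adjoint elements of $\mathcal S$, and $\lambda(h)=s(\Pi(h))$.

\emph{Step 1: $\lambda$ is sublinear.} We have $s(it\Pi(k)+i\Pi(h))=0$ for real $t$. So Lemma \ref{lem:PL} gives $s(\Pi(k+ih))\leq\lambda(k)$. Replacing $h$ by $th$ we see that $s(it\Pi(h)+\Pi(k))\leq\lambda(k)$ for all real $t$. A second application of the lemma gives $\lambda(h+k)\leq\lambda(h)+\lambda(k)$.

\emph{Step 2: $\spec_B(\Pi(c^*c))\subset[0,\infty)$ for $c\in\mathcal S$.} If $c=h+ik$, then $-c^*c=cc^*-2h^2-2k^2$. The spectra of $\Pi(c^*c)$ and $\Pi(cc^*)$ agree away from zero. Hence Step 1 yields
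\begin{equation}\label{eq:neg}
\lambda(-c^*c)\leq\lambda(cc^*)\leq\max\{\lambda(c^*c),0\}.
\end{equation}
Suppose that the spectrum of $\Pi(c^*c)$ contains a point $t_0<0$. Choose a real polynomial $f$ such that $f(t_0)=1$ and $tf(t)^2<|t_0|$ on the nonnegative part of this spectrum. For $e=cf(c^*c)$ we have $e^*e=c^*c\,f(c^*c)^2$. By the spectral mapping theorem,
$$
\lambda(-e^*e)\geq|t_0|>\max\{\lambda(e^*e),0\}.
$$
This contradicts \eqref{eq:neg} for $e$.

\emph{Step 3: construction of $\rho$.} Let $\Sigma$ be the set of Hermitian linear functionals $\psi$ on $\mathcal S$ such that $\psi(h)\leq\lambda(h)$ for all $h$. They satisfy $\psi(1)=1$, and they are positive by Step 2. By Step 1 and the Hahn--Banach theorem, $\lambda(h)=\max_{\psi\in\Sigma}\psi(h)$.

If $\psi\in\Sigma$ and $\psi(c^*c)=1$, repeated use of the Cauchy--Schwarz inequality gives
$$
|\psi(c^*hc)|\leq\psi(c^*h^{2^n}c)^{2^{-n}}
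\leq\big(\|\Pi(c^*)\|\,\|\Pi(h)^{2^n}\|\,\|\Pi(c)\|\big)^{2^{-n}}.
$$
In the limit, $|\psi(c^*hc)|\leq r(\Pi(h))$. Taking $h=b^*b$ we see that the GNS representation of $\psi$ acts by bounded operators, and $\|\rho_\psi(b)\|^2\leq r(\Pi(b^*b))$. Put $\rho=\bigoplus_{\psi\in\Sigma}\rho_\psi$. Since $r(\Pi(b^*b))=\lambda(b^*b)=\max_\psi\psi(b^*b)$, we obtain \eqref{eq:norm}. In particular $\|\rho(h)\|=r(\Pi(h))$.

\emph{Step 4: invertibility.} If $\rho(b)$ is left invertible, then for small $t>0$
$$
r(1-t\Pi(b^*b))=\|1-t\rho(b^*b)\|<1 .
$$
So $\Pi(b^*)\Pi(b)$ is invertible, and $\Pi(b)$ is left invertible. Right invertibility is treated with $bb^*$. It follows that $r(\Pi(b))\leq r(\rho(b))$ for all $b$. Applying \eqref{eq:norm} to the powers of $b$ we get
$$
r(\rho(b))^2\leq r(\Pi(b^*))\,r(\Pi(b))\leq r(\rho(b))\,r(\Pi(b)).
$$
Hence $r(\rho(b))=r(\Pi(b))$.

Conversely, let $\Pi(b)$ be left invertible. By density there is $c\in\mathcal S$ with $\|1-\Pi(cb)\|<1$. Then $r(1-\rho(cb))<1$, so $\rho(b)$ is left invertible. The other side is symmetric.
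\end{proof}

\begin{lem}\label{lem:kernel}
In the situation of Theorem \ref{thm:real}, let $D\subset\mathcal S$ be a $^*$-subalgebra which is a $C^*$-algebra and on which $\Pi$ is bounded. Then $\Pi$ and $\rho$ have the same kernel in $D$. Consequently $\|\Pi(d)\|\leq\|\Pi|_D\|\,\|\rho(d)\|$ for $d\in D$.
\end{lem}

\begin{proof}
If $\Pi(d)=0$, then $\rho(d)=0$ by \eqref{eq:norm}. For the converse it suffices to consider a positive $h\in D$ with $\rho(h)=0$. Let $\eps>0$ and $g(t)=\min\{1,t/\eps\}$. Then $r(\Pi(g(h)))=\|\rho(g(h))\|=0$, so $1-\Pi(g(h))$ is invertible. Since $(1-g(h))(h-\eps)_+=0$, we get $\Pi((h-\eps)_+)=0$. Letting $\eps\to0$ gives $\Pi(h)=0$. The estimate follows because $\|\rho(d)\|$ is the norm of $d$ in $D/(D\cap\ker\rho)$.
\end{proof}

\begin{rem}\label{rem:triangular}
In Theorem \ref{thm:real} one cannot replace $\overline{\Pi(\mathcal S)}$ by $B$. Let $\mathcal S=L(\ell^2)\otimes\C\langle x,y\rangle$, with self-adjoint free variables $x$ and $y$, and send these variables to the matrix units $e_{11}$ and $e_{21}$ in $B=M_2(L(\ell^2))$. Self-adjoint elements go to triangular matrices with self-adjoint diagonal entries, so the hypothesis holds. The range is the algebra of all lower triangular matrices. It contains a bilateral shift but not its inverse. To pass to $B$ we shall therefore need the structure of $\TT$.
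\end{rem}

\section{The Hilbert model of a tempered representation}

Let $\Pi$ be a covariant representation dominated by a weight $w$. By Corollary \ref{cor:real} we may apply Theorem \ref{thm:real} to $\Pi:\W_w\to B$. The resulting $\rho$ satisfies $\|\rho(b)\|\leq\|b\|$, so it extends to $\TT$. We call it the \emph{Hilbert model} of $\Pi$. By \eqref{eq:norm}, the norms $\|\rho(b)\|$ for $b\in\PP$, and hence the ideal $\ker\rho$, depend only on $\Pi$.

The goal of this section is to prove that $\rho$ computes spectra in $B$ itself. We turn a solution of the equation $b\eta=0$ in a Hilbert space into approximate solutions in $\PP$. By \eqref{eq:omega} these can be moved to $B$ at a subexponential cost, which we shall compensate by an exponential gain.

\subsection{Approximate solutions}

\begin{lem}\label{lem:solutions}
Let $b=\sum_{|k|\leq d}b_k\in\PP_d$, where $b_k$ has degree $k$, and let $\psi$ be a state on $\TT$ with $\psi(b^*b)=0$. For every $N\in\N$ and $\eps>0$ there are $c_0,\dots,c_N\in\PP_{N+d}$ such that $\psi(c_n)=1$ and $\|c_n\|\leq\sqrt{N+1}$ for all $n$, and
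$$
\Big\|\sum_{|k|\leq d}b_kc_{n+k}\Big\|\leq\eps\qquad\text{for } d\leq n\leq N-d .
$$
\end{lem}

It is essential here that the space $\PP_{N+d}$ does not depend on $\eps$.

\begin{proof}
For $0\leq m,n\leq N$ let $\DD_{mn}\subset\PP_{N+d}$ be the span of the monomials with exponents $(m+t,n+t)$, where $-\min\{m,n\}\leq t\leq d$. This space is closed, $\DD_{mn}^*=\DD_{nm}$, and $1\in\DD_{nn}$. By \eqref{eq:mult}, the product of monomials with exponents $(m+t,n+t)$ and $(n+t',l+t')$ has exponents $(m+t'',l+t'')$, where $t''=\max\{t,t'\}$. Thus $\DD_{mn}\DD_{nl}\subset\DD_{ml}$. Consequently the matrices whose $(m,n)$ entry lies in $\DD_{mn}$ form a unital $C^*$-subalgebra $\DD$ of $M_{N+1}(\TT)$.

Put $b_k=0$ for $|k|>d$, and note that $b_{n-m}\in\DD_{mn}$. Define $M\in\DD$ by $M_{mn}=b_{n-m}$ for $d\leq m\leq N-d$, all other rows being zero. For $\tau>0$ the matrix $P=(1+\tau M^*M)^{-1}$ belongs to $\DD$ and satisfies $\|P\|\leq1$ and $\|MP\|\leq\tau^{-1/2}$. Put
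$$
c_m=\sum_{n=0}^NP_{mn}.
$$
The sum of a row of a matrix in $M_{N+1}(\TT)$ has norm at most $\sqrt{N+1}$ times the norm of the matrix. This bounds $c_m$. For $d\leq m\leq N-d$, the element $\sum_kb_kc_{m+k}$ is the sum of the $m$-th row of $MP$. So its norm is at most $\eps$ when $\tau$ is large.

Finally, let $\TT$ act in the GNS representation of $\psi$, with cyclic vector $\eta$. Since $b\eta=0$, the matrix $M$ annihilates the column $(\eta,\dots,\eta)$. Hence $P$ fixes this column. This means that $c_m\eta=\eta$, and so $\psi(c_m)=1$.
\end{proof}

\subsection{Topological divisors of zero}

To exchange left and right we use the following symmetry. Let $B^\dagger$ be $B$ with the opposite multiplication and the conjugate complex structure. Then $\Pi^\dagger=(\pi^\dagger,V,U)$, where $\pi^\dagger(a)=\pi(a^*)$, is a covariant representation in $B^\dagger$ dominated by $w$. It satisfies $\Pi^\dagger(b)=\Pi(b^*)$. By \eqref{eq:norm}, $\rho$ is a Hilbert model of $\Pi^\dagger$ as well.

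In the next proof we average the $c_n$ against a high convolution power of an interval. This is a discrete form of the classical cut-off functions with many controlled derivatives, cf.\ \cite[Chapter I]{Ho}.

\begin{prop}\label{prop:tdz}
Let $b\in\PP$. If $\rho(b)$ is not left invertible, then
$$
\inf\{\|\Pi(b)x\|:x\in B_\Pi,\ \|x\|=1\}=0 .
$$
If $\rho(b)$ is not right invertible, the same holds with $x\Pi(b)$ in place of $\Pi(b)x$.
\end{prop}

\begin{proof}
The second assertion is the first one for $\Pi^\dagger$ and $b^*$. So let $b\in\PP_d$, $d\geq1$, and let $\rho(b)$ be not left invertible. Then $0\in\spec(\rho(b^*b))$. Hence there is a state $\psi$ on $\TT$ with $\psi(b^*b)=0$ and $|\psi(c)|\leq\|\rho(c)\|$ for all $c\in\TT$. Suppose, contrary to the claim, that
$$
\|\Pi(b)x\|\geq\kappa\|x\|\qquad\text{for all } x\in B_\Pi,
$$
where $\kappa>0$.

Put $K=1+\kappa^{-1}\sum_k\|\Pi(b_k)\|$, fix an integer $L\geq4dK$, and let
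$$
g(z)=\frac{1+z+\dots+z^{L-1}}{L}.
$$
For a Laurent polynomial $f=\sum f_nz^n$ write $|f|=\sum|f_n|$. Then $|g|=1$, and
\begin{equation}\label{eq:gain}
|(1-z^k)g|\leq\frac{2d}{L}\leq\frac1{2K}\qquad\text{for } -d\leq k\leq d .
\end{equation}
Let $j\geq1$, $N=j(L+2d)$ and $F=z^{jd}g^j$. For $0\leq i\leq j$ let $\mathcal F_i$ be the finite set of all products
$$
(1-z^{k_1})\cdots(1-z^{k_i})F,\qquad -d\leq k_1,\dots,k_i\leq d .
$$
By \eqref{eq:gain}, each $f\in\mathcal F_i$ satisfies $|f|\leq(2K)^{-i}$. The powers of $z$ occurring in $f$ lie between $(j-i)d$ and $N-(j-i)d$.

Take $c_0,\dots,c_N$ from Lemma \ref{lem:solutions}, with $\eps$ so small that
\begin{equation}\label{eq:eps}
jK^j\kappa^{-1}\omega(N+2d)\,\eps\leq 2^{-j}.
\end{equation}
Put
$$
c(f)=\sum_nf_nc_n,\qquad m_i=\max_{f\in\mathcal F_i}\|\Pi(c(f))\|,\qquad \Omega=\sqrt{N+1}\,\omega(N+d).
$$
Then $m_j\leq(2K)^{-j}\Omega$. If $f\in\mathcal F_i$ and $i<j$, we have
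$$
b\,c(f)=\sum_kb_k\,c\big((1-z^k)f\big)+\sum_nf_n\sum_kb_kc_{n+k}.
$$
In the double sum only indices $d\leq n\leq N-d$ occur. So it is an element of $\PP_{N+2d}$ of norm at most $\eps$. Applying $\Pi$ and using the lower bound $\kappa$ we get
$$
m_i\leq Km_{i+1}+\kappa^{-1}\omega(N+2d)\,\eps .
$$
Iterating this inequality and using \eqref{eq:eps}, we arrive at
$$
\|\Pi(c(F))\|=m_0\leq K^jm_j+2^{-j}\leq2^{1-j}\Omega .
$$

On the other hand $\psi(c(F))=F(1)=1$, and $\|\Pi(c(F)^*)\|\leq\Omega$. Thus \eqref{eq:norm} gives
$$
1\leq\|\rho(c(F))\|^2\leq2^{1-j}\Omega^2=2^{1-j}(N+1)\,\omega(N+d)^2 .
$$
Here $N$ is a fixed multiple of $j$. By \eqref{eq:omega} the right-hand side tends to zero as $j\to\infty$, which is a contradiction.
\end{proof}

\begin{thm}\label{thm:model}
Let $\delta$ be any endomorphism of a unital $C^*$-algebra $\A$, and let $\Pi=(\pi,U,V)$ be a covariant representation in a Banach algebra $B$. There is a Hilbert representation $\rho$ with
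$$
\spec_B(\Pi(b))=\spec(\rho(b))\qquad\text{for all } b\in\PP
$$
if and only if $\Pi$ is tempered. In that case the following hold for the Hilbert model $\rho$ and every weight $w$ dominating $\Pi$.
\begin{description}
\item[i)] $\A\cap\ker\rho=\ker\pi$ and $J_\rho=J_\Pi$.
\item[ii)] For $b\in\PP$, the element $\Pi(b)$ is left (right) invertible in $B$ if and only if $\rho(b)$ is left (right) invertible.
\item[iii)] The algebra $B_\Pi$ is inverse closed in $B$.
\item[iv)] $\spec_B(\Pi(b))=\spec(\rho(b))$ for all $b\in\W_w$.
\end{description}
Statements ii) and iv) hold also for square matrices over $\PP$ and $\W_w$, respectively.
\end{thm}

\begin{proof}
If such a $\rho$ exists, then $r(U)=r(\rho(u))\leq1$, and likewise $r(V)\leq1$. Assume now that $\Pi$ is tempered.

i) Apply Lemma \ref{lem:kernel} to the $C^*$-algebras $\A$ and $\A p$, both contained in $\PP_1$.

ii) One implication is contained in Theorem \ref{thm:real}. The other follows from Proposition \ref{prop:tdz}, since $y\Pi(b)=1$ implies $\|x\|\leq\|y\|\,\|\Pi(b)x\|$, and similarly on the other side.

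iii) Let $x\in B_\Pi$ be invertible in $B$, and choose $b^{(n)}\in\PP$ with $\Pi(b^{(n)})\to x$. For large $n$ the element $\Pi(b^{(n)})$ is invertible in $B$. Then $\rho(b^{(n)})$ is invertible by ii), and $\Pi(b^{(n)})^{-1}\in B_\Pi$ by Theorem \ref{thm:real}. These inverses converge to $x^{-1}$.

iv) By Theorem \ref{thm:real}, $\spec(\rho(b))$ is the spectrum of $\Pi(b)$ in $\overline{\Pi(\W_w)}=B_\Pi$. Now use iii).

For matrices, apply what has been proved to the system $(M_n(\A),\mathrm{id}\otimes\delta)$, represented in $M_n(B)$. The algebras $\TT$, $\PP$ and $\W_w$ are then replaced by the matrix algebras over them. The kernel of the new Hilbert model is $M_n(I)$ for some ideal $I$ of $\TT$. Formula \eqref{eq:norm} for the elements $1\otimes b$, $b\in\PP$, shows that $\|b+I\|=\|\rho(b)\|$. Hence $I=\ker\rho$.
\end{proof}

\section{Ideals of Wiener algebras and the Isomorphism Theorem}

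Equality of spectra does not by itself give an isomorphism, since a homomorphism may preserve spectra and still have a kernel. We therefore begin by comparing the kernels of $\Pi$ and $\rho$ on the whole Wiener algebra. After that we prove the main theorem and examine its limits.

\subsection{Kernels and closed ideals}

\begin{prop}\label{prop:synthesis}
Let $w$ dominate $\Pi$, and suppose that the kernel of the Hilbert model $\rho$ is gauge invariant. Then for $b\in\W_w$ we have $\Pi(b)=0$ if and only if $\rho(b)=0$.
\end{prop}

\begin{proof}
If $\Pi(b)=0$, then $\rho(b)=0$ by \eqref{eq:norm}. Let $\rho(b)=0$. By gauge invariance $\rho(b_k)=0$ for every $k$, and $b=\sum b_k$ in $\W_w$. So we may assume that $b$ has degree $k$. Passing to $\Pi^\dagger$ and $b^*$ if necessary, we may also assume $k\geq0$. Write
$$
b=\sum_{i\geq0}u^{*i}a_iu^{i+k},\qquad s_n=\sum_{i\leq n}u^{*i}a_iu^{i+k},\qquad \beta_i=[b]_{i,i+k}.
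$$
We have $a_i=\beta_i-\delta(\beta_{i-1})$ by \eqref{eq:coef}, and $\beta_ip=\beta_i-u^*\delta(\beta_i)u$. Summation by parts gives
$$
s_n=\sum_{i<n}u^{*i}\beta_ip\,u^{i+k}+u^{*n}\beta_nu^{n+k}.
$$
By \eqref{eq:corner}, $\rho(\beta_ip)=0$. Hence also $\Pi(\beta_ip)=0$, by Theorem \ref{thm:model} i). So only the last term survives under $\rho$ and under $\Pi$. Multiplying it by $u^n$ on the left and by $u^{*(n+k)}$ on the right returns $\beta_n$. Therefore
$$
\|\rho(\beta_n)\|\leq\|\rho(s_n)\|=\|\rho(b-s_n)\|\leq\sum_{i>n}\|a_i\| .
$$
Lemma \ref{lem:kernel} gives $\|\pi(\beta_n)\|\leq\|\pi\|\,\|\rho(\beta_n)\|$. As $w$ is nondecreasing, we conclude that
$$
\|\Pi(s_n)\|\leq C^2\|\pi\|\,w(n)w(n+k)\sum_{i>n}\|a_i\|\leq C^2\|\pi\|\,\|b-s_n\|_w .
$$
The right-hand side tends to zero, so $\Pi(b)=0$.
\end{proof}

This yields a Banach algebra version of the description of ideals in \cite[Theorem 6.4]{K05}. That theorem says that if $\al$ has no periodic points, then every closed ideal of $C^*(X,\al)$ is generated by its intersection with $C(X)$, and these ideals correspond bijectively to the closed $\al$-invariant subsets of $X$. For a homeomorphism and $w\equiv1$, part i) below goes back to de Jeu and Tomiyama \cite{dJT}.

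\begin{corl}\label{cor:ideals}
Let $\A=C(X)$, let $\al(\Delta)$ be open, and let $J=C_0(\al(\Delta))$. Suppose that $\al$ has no periodic points, and put $W=W_w(\A,\delta,J)$.
\begin{description}
\item[i)] The map $I\mapsto I\cap W$ is a bijection from the closed ideals of $C^*(X,\al)$ onto the closed ideals of $W$.
\item[ii)] Let $\Pi$ be a covariant representation dominated by $w$, with $VU=\pi(\chi_{\al(\Delta)})$, and let $b\in\W_w$. Then $\Pi(b)$ is invertible if and only if $q(b)$ is invertible modulo the closed ideal of $C^*(X,\al)$ generated by $\ker\pi$.
\item[iii)] If this $\Pi$ acts on an infinite dimensional Banach space, then $\Pi(b)$ is Fredholm if and only if $q(b)$ is invertible modulo the closed ideal generated by $\{a\in\A:\pi(a)\text{ is compact}\}$.
\end{description}
\end{corl}

\begin{proof}
Let $\Pi$ be as in ii). Then $J\subset J_\Pi=J_\rho$, so $\ker\rho=q^{-1}(I)$ for a closed ideal $I$ of $C^*(X,\al)$. By the quoted theorem, $I$ is generated by $I\cap\A=\ker\pi$. In particular $\ker\rho$ is gauge invariant. Now ii) follows from Theorem \ref{thm:model} iv), and iii) is ii) for the induced representation in the Calkin algebra.

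The map in i) is injective, because $I\cap\A$ determines $I$. If $I_0$ is a proper closed ideal of $W$, then the images of the generators in $W/I_0$ form a representation as in ii). Proposition \ref{prop:synthesis} shows that $I_0=I\cap W$ for the corresponding ideal $I$.
\end{proof}

\subsection{The Isomorphism Theorem}

\begin{thm}[Isomorphism Theorem in Banach algebras]\label{thm:iso}
Let $\delta$ be an endomorphism of a unital $C^*$-algebra $\A$, and let $J$ be a closed ideal with $J\cap\ker\delta=0$. The following conditions are equivalent.
\begin{description}
\item[i)] The triple $(\A,\delta,J)$ has the uniqueness property.
\item[ii)] For every tempered $J$-representation $\Pi$ in any Banach algebra $B$,
\begin{equation}\label{eq:main}
\spec_B(\Pi(b))=\spec(q(b))
\end{equation}
for all $b\in\PP$.
\item[iii)] For every weight $w$ and every $J$-representation $\Pi$ dominated by $w$, in any Banach algebra $B$, the formula $q(b)\mapsto\Pi(b)$ defines an algebra isomorphism of $W_w(\A,\delta,J)$ onto an inverse closed subalgebra of $B$.
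\end{description}
If $\A=C(X)$ and $J=C_0(X\setminus Y)$, they are also equivalent to
\begin{description}
\item[iv)] $\al$ is topologically free outside $Y$.
\end{description}
When these conditions hold, \eqref{eq:main} is true for all square matrices over $\W_w$, for any weight $w$ dominating $\Pi$. For square matrices over $\PP$, the left spectra agree and so do the right spectra. If a $J$-representation is not tempered, then \eqref{eq:main} fails for $b=u$ or for $b=u^*$.
\end{thm}

\begin{proof}
Assume i), and let $\Pi$ be a $J$-representation dominated by $w$. By Theorem \ref{thm:model} i), its Hilbert model $\rho$ is a Hilbert $J$-representation. Hence $\ker\rho=\ker q$. Theorem \ref{thm:model} now gives ii), together with the statements on $\W_w$, matrices and one-sided spectra.

Since $\ker q$ is gauge invariant, Proposition \ref{prop:synthesis} shows that $q(b)\mapsto\Pi(b)$ is a well defined injective homomorphism on $W=W_w(\A,\delta,J)$. The generators of the Banach algebra $W$ themselves form a $J$-representation dominated by $w$. Applying \eqref{eq:main} to this representation and to $\Pi$ we get
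$$
\spec_W(q(b))=\spec(q(b))=\spec_B(\Pi(b)),\qquad b\in\W_w .
$$
So if $\Pi(b)$ is invertible in $B$, its inverse lies in the image of $W$. This proves iii).

Assume iii), and let $w$ dominate a tempered $J$-representation $\Pi$. Apply iii) to $\Pi$ and to the generators of $C^*(\A,\delta,J)$. It shows that both sides of \eqref{eq:main} equal the spectrum of $q(b)$ in $W_w(\A,\delta,J)$. Thus ii) holds.

Assume ii), and let $\Pi$ be a Hilbert $J$-representation. It is tempered, so
$$
\|\Pi(b)\|^2=r(\Pi(b^*b))=r(q(b^*b))=\|q(b)\|^2,\qquad b\in\PP .
$$
This gives i). The equivalence of i) and iv) is Theorem \ref{thm:known}. The last assertion holds because $\|q(u)\|\leq1$.
\end{proof}

In particular, under these conditions any two tempered $J$-representations have a common dominating weight $w$, for instance the product of their weights. The assignment
$$
\pi_1(a)\mapsto\pi_2(a),\qquad U_1\mapsto U_2,\qquad V_1\mapsto V_2
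$$
then extends to a spectrum preserving isomorphism of $\Pi_1(\W_w)$ onto $\Pi_2(\W_w)$. For Hilbert representations this isomorphism is isometric and extends to the closures, so the statement contains \cite[Theorem 6.11]{K05}.

In general the closures still have the same $K$-theory. For results of this kind on $L^p$-operator algebras of groupoids, see \cite{AOP}.

\begin{corl}\label{cor:K}
If the conditions of Theorem \ref{thm:iso} hold, then $K_*(B_\Pi)\cong K_*(C^*(\A,\delta,J))$ for every tempered $J$-representation $\Pi$.
\end{corl}

\begin{proof}
By the density theorem of Karoubi and Swan, a bounded injective homomorphism of Banach algebras with dense and inverse closed range induces an isomorphism in $K$-theory, see \cite[Appendix]{Bo}. If $w$ dominates $\Pi$, this applies to the embeddings of $W_w(\A,\delta,J)$ into $B_\Pi$ and into $C^*(\A,\delta,J)$.
\end{proof}

\begin{exm}[Solenoid]
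Let $\A\cong C(S^1)$ be the algebra of continuous functions on $\R$ with period $1$, and let $\delta(a)(x)=a(2x)$ and $J=\A$. The map $\al(z)=z^2$ is topologically free, and the covariance algebra is the crossed product of the solenoid, see \cite[Example 6.15]{K05}. Let $E$ be any Banach space of functions on $\R$ on which $\A$ acts faithfully and boundedly by multiplication. Suppose that for some $c>0$ the operator $(Uf)(x)=cf(2x)$ is bounded and invertible on $E$, with spectrum in the unit circle. This covers the Lebesgue, Lorentz and Morrey spaces, and $C_0(\R)$. Then every finite sum $\sum_ka_kU^k$, with $a_k\in\A$, has the same spectrum on $E$ as the corresponding operator on $L^2(\R)$, where $c=\sqrt2$.
\end{exm}

\begin{exm}
For $J=0$ the uniqueness property holds for every $(\A,\delta)$, see \cite{CKO}. So Theorem \ref{thm:iso} applies to every tempered representation for which $a\mapsto\pi(a)(1-VU)$ is injective. The case $\A=\C$, $\delta=\mathrm{id}$ is the situation of Gohberg and Fel'dman recalled in the Introduction.
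\end{exm}

\subsection{The norm closed algebras}

The most literal extension of the Isomorphism Theorem would say that the closed algebras $B_\Pi$ are isomorphic. This is true only for nilpotent endomorphisms.

\begin{prop}\label{prop:closed}
Suppose that $(\A,\delta,J)$ has the uniqueness property. If $\delta^n=0$ for some $n$, then $q(b)\mapsto\Pi(b)$ is a topological isomorphism of $C^*(\A,\delta,J)$ onto $B_\Pi$ for every $J$-representation $\Pi$. Otherwise there is a $J$-representation with contractive $\pi$, $U$ and $V$ for which this map does not extend continuously to $C^*(\A,\delta,J)$.
\end{prop}

\begin{proof}
If $\delta^n=0$, then $U^n=V^n=0$ and $\TT=\PP_n$. So $\Pi$ is tempered, and it is bounded on $\TT$. Lemma \ref{lem:kernel} gives $\|\Pi(b)\|\leq\|\Pi\|\,\|q(b)\|$. Inserting this estimate for $b^*$ into \eqref{eq:norm} gives $\|q(b)\|\leq\|\Pi\|\,\|\Pi(b)\|$.

Let $\delta^n\neq0$ for all $n$, and let $(\pi_0,U_0,U_0^*)$ be a Hilbert $J$-representation on $H$. On $\ell^1(\Z,H)$ put
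$$
(\pi(a)\xi)_n=\pi_0(a)\xi_n,\qquad (U\xi)_n=U_0\xi_{n-1},\qquad (V\xi)_n=U_0^*\xi_{n+1}.
$$
This is a contractive $J$-representation. Each $U_0^n$ is a nonzero partial isometry, so there is a unit vector $h$ with $\|U_0^kh\|=1$ for all $k\leq n$. Testing on the sequence equal to $h$ at $0$ and to zero elsewhere, we find $\|f(U)\|=\sum|f_k|$ for every polynomial $f=\sum_{k=0}^nf_kz^k$. By von Neumann's inequality, $\|f(q(u))\|\leq\max_{|z|=1}|f(z)|$. The ratio of $\sum|f_k|$ to this maximum is unbounded.
\end{proof}

One might still hope that the equality of spectra survives for all elements that are limits of polynomials in two representations at once. This fails too, so some summability assumption in Theorem \ref{thm:iso} is needed.

\begin{exm}\label{ex:limit}
Let $\A=\ell^\infty(\N)$ and $\delta(a)_n=a_{n+1}$. The corresponding map of $\beta\N$ is topologically free, since $\N$ is dense and contains no periodic points. Multiplication operators and the two unilateral shifts give contractive $J$-representations $\Pi_1$ on $\ell^1(\N)$ and $\Pi_2$ on $\ell^2(\N)$, where $J=\{a:a_0=0\}$.

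There is a group $G$, the union of an increasing sequence of finite groups $G_m$, such that some $f=f^*\in\ell^1(G)$ has nonreal spectrum. Such examples go back to Hulanicki, see \cite[Section 2]{SW}; by \cite{Om} the finitary permutations of $\N$ form one. Enumerate $G$ inductively, listing $G_{m+1}$ as a concatenation of right translates of the list for $G_m$, beginning with that list itself. Then every coset $G_mg$ is an interval in $\N$. So left translation by an element of $G_m$ is a band matrix, and it is given by the same polynomial in $\Pi_1$ and in $\Pi_2$.

Truncating $f$, we obtain $b^{(n)}\in\PP$ such that $\Pi_1(b^{(n)})$ and $\Pi_2(b^{(n)})$ converge in norm to left convolution by $f$ on $\ell^1(G)$ and on $\ell^2(G)$, respectively. The first limit has the nonreal spectrum $\spec_{\ell^1(G)}(f)$, while the second is self-adjoint.
\end{exm}

\section*{Summary}
\addcontentsline{toc}{section}{Summary}

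For an endomorphism of a unital $C^*$-algebra, a covariant representation in a Banach algebra is isospectral to a Hilbert representation exactly when $r(U),r(V)\leq1$. The closed algebra generated by such a representation is always inverse closed. As a result, the Isomorphism Theorem holds for all tempered representations as soon as it holds on Hilbert spaces. For a partial dynamical system this happens precisely under topological freeness, and invertibility of a functional operator is then decided in the covariance algebra, whatever the space.

The isomorphism is one of Wiener algebras. By Proposition \ref{prop:closed} and Example \ref{ex:limit}, neither it nor the equality of spectra passes to the norm closures, although $K$-theory does. One point is left open: we have compared one-sided invertibility in the ambient algebra only for finite sums, and we do not know whether that comparison extends to all of $\W_w$.

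\end{document}
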